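\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mdframed}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\PN}[1]{\|#1\|_{\mathrm P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
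\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Certified learning of noncommuting quantum Hamiltonians\\ via energy-entropy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artymowicz, Fawzi, Fawzi and Scalet gave a hierarchy of semidefinite programs that turns noisy Gibbs-state expectation values into certified intervals for the coefficients of a local Hamiltonian. They proved that the intervals shrink if the Hamiltonian is commuting and the noise is inverse polynomial in the number $m$ of terms. We prove convergence for every low-intersection Hamiltonian at every temperature. The error decays exponentially in the radius of the perturbing operators. After a regularization of the constraint, neither the error nor the tolerable noise depends on $m$. We then refine the output of one such program by a sequence of linear programs. At fixed inverse temperature $\beta\ge1$, this learns all coefficients to accuracy $\eps$ in polynomial time from $\min\{\eps^{-O(\beta^3)},m^2\eps^{-O(\beta)}\}\cdot O(\log m)$ copies, using only nonadaptive single-qubit measurements. To our knowledge, the best earlier bound for an efficient algorithm with such measurements, at low temperature and beyond one dimension, was $\poly(m)\,\eps^{-O(\beta^2)}$.
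\end{abstract}

\section{Introduction}

This paper is about recovering a Hamiltonian from its thermal state,
\[
h=\sum_{\alpha=1}^m\lambda_\alpha E_\alpha,\qquad \rho=\frac{e^{-h}}{\Tr e^{-h}}.
\]
The terms $E_\alpha$ are known local Pauli strings. The unknown coefficients absorb the inverse temperature and satisfy $|\lambda_\alpha|\le\beta$. A method for validating a quantum device in this way should have reliable error bars, simple measurements, and a cost that grows slowly with the size of the device.

Artymowicz, Fawzi, Fawzi and Scalet \cite{AFFS} obtained reliable error bars from the energy-entropy balance (EEB) inequalities \cite{AS,FFS,Art}. These inequalities are linear in $\lambda$, so a semidefinite program gives an interval containing each coefficient. For commuting Hamiltonians they showed that the width is at most $e^{O(\beta)}m^6\eps_0$, where $\eps_0$ is the (sufficiently small) error in the data. Their proof uses the fact that commuting dynamics keeps local operators strictly local. The noncommuting case was left open, and the absence of a guarantee for it was noted again in \cite{Ber}.

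\paragraph{Overview of the algorithm and results}
We settle the noncommuting case and remove the dependence on $m$. The procedure is outlined in Figure~\ref{fig:overview}. Below, $\vol(R)$ is the largest number of qubits in a ball of radius $R$ of the interaction graph.

\begin{figure}[h]
\begin{mdframed}
\begin{center}\textbf{Overview}\end{center}
\textbf{Input:} estimates of local Pauli expectation values, and a bound $\eps_0$ on their error.
\begin{enumerate}
\item On each ball of radius $R$, add a small multiple of the identity to the estimated correlation matrix and impose the matrix EEB inequality. Optimizing over these constraints gives an interval for each coefficient.
\item To reach high precision, start from a feasible point at constant radius. Repeatedly find a nearby Hamiltonian under which the data are stationary, and correct each of its coefficients by solving a linear system of constant size.
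\end{enumerate}
\end{mdframed}
\caption{Step 1 is Algorithm 1 of Section~\ref{sec:algorithms}. Both steps together form Algorithm 2.}
\label{fig:overview}
\end{figure}

\begin{theorem}[Informal version of Theorems \ref{thm:feasible}, \ref{thm:converge} and \ref{thm:refine}]\label{thm:informal}
Let $h$ be any low-intersection Hamiltonian, commuting or not, and let $\beta\ge1$.
\begin{enumerate}[i)]
\item At every radius and noise level, the intervals of Algorithm 1 contain the true coefficients. Their width is at most
\[
e^{\poly(\beta)}\big(e^{-R}+e^{O(\vol(R))}\eps_0\big)^{c/\beta},
\]
where $c>0$ is a constant. This bound does not depend on the system size.
\item With probability $1-\delta$, Algorithm 2 encloses every coefficient in an interval of width at most $2\eps$. It uses
\[
N_{\rm s}=K_\beta\,\min\big\{\eps^{-O(\beta^3)},\;m^2\eps^{-O(\beta)}\big\}\log(m/\delta)
\]
copies of $\rho$ and time $mN_{\rm s}$, where $K_\beta$ is independent of $m$, $\eps$ and $\delta$. Each qubit is measured in an independent random Pauli basis.
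\end{enumerate}
\end{theorem}

The convergence in (i) also holds for the unmodified hierarchy of \cite{AFFS} (Corollary~\ref{cor:original}). For commuting $h$ we recover their linear dependence on $\eps_0$, without the factor $m^6$.

The proofs rest on one principle: if the local marginals of $\rho$ are nearly stationary under a local Hamiltonian $v$, then every Pauli coefficient of $[h,v]$ is small. For (i), a weak form of this principle replaces the commutativity assumption. For (ii), we prove that the coefficients are exponentially small in the weight of the Pauli strings tested, uniformly in $m$.

\paragraph{Related work}
Maximum-entropy inference needs few samples \cite{AAKS,JW} but is not computationally efficient in general. Optimal efficient algorithms with Pauli measurements are known at high temperature \cite{HKT} and for chains \cite{KG}. At arbitrary temperature and on arbitrary bounded-degree graphs, Bakshi, Liu, Moitra and Tang \cite{BLMT} gave a polynomial-time sum-of-squares algorithm. Narayanan \cite{Nar} improved its cost to $\poly(m)\,\eps^{-O(\beta^2)}$. This is the closest result to part (ii). At fixed $\beta$, our first bound replaces $\poly(m)$ by $\log m$, and our second lowers the exponent of $1/\eps$ from $O(\beta^2)$ to $O(\beta)$.

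Chen, Anshu and Nguyen \cite{CAN} achieve $\log m$ samples on general graphs, at a cost exponential in $\poly(1/\eps)$. On lattices they achieve a nearly optimal rate. Later work based on Gibbs samplers \cite{Ber,WYC,Yang} treats metastable states and unknown lattices, and \cite{Yang} reaches $\tilde O(e^{O(\beta)}\eps^{-2}\log m)$ samples on lattices. These protocols measure quasi-local observables on regions that grow with $\beta$ and $1/\eps$. When such entangled measurements are available on a lattice, their dependence on $\eps$ is better than ours. Our prefactor $K_\beta$ is $e^{\poly(\beta)}$ on lattices, but on general graphs it is doubly exponential, which is worse than in \cite{Nar}.

Several ideas are borrowed. Stationarity constraints go back to \cite{BAL}. The strategy of establishing approximate commutation before using a polynomial approximation of imaginary-time evolution is from \cite{BLMT}. The reflection argument in Lemma~\ref{lem:rigidity} adapts the one in \cite{AFFS}. Our use of Gaussian filters and of repeated error halving follows \cite{CAN}. Other sources are credited where they are used.

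\section{Algorithmic framework and main results}

Let $E_1,\dots,E_m$ be distinct nonidentity Pauli strings. Each acts on at most $k$ qubits and overlaps at most $\md$ of the others; this is the \emph{low-intersection} condition. A number $\beta\ge1$ with $\|\lambda\|_\infty\le\beta$ is known. We write $\omega(x)=\Tr(\rho x)$, and $h'=\sum_\alpha\lambda'_\alpha E_\alpha$ for $\lambda'\in\R^m$.

Join two qubits if some term acts on both. The resulting graph has degree at most $g=k(\md+2)$. Its components can be treated separately, so we assume it is connected. Let $\ball_R(o)$ be the ball of radius $R$ around the qubit $o$, and let $\vol(R)=\max_o|\ball_R(o)|\le 2g^R$.

Constants in $O(\cdot)$ and $\poly(\cdot)$, and small positive constants $c$, depend only on $k$ and $\md$. The letter $M$ stands for a positive quantity bounded by $e^{\poly(\beta)}$. Both $c$ and $M$ may change from line to line, and all constants can be computed from the proofs.

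The data are real numbers $\tom(P)$ with $|\tom(P)-\omega(P)|\le\eps_0$, for Pauli strings $P$ specified below. We set $\tom(1)=1$ and extend $\tom$ linearly.

\subsection{The matrix EEB constraint}

Given distinct Pauli strings $P_1,\dots,P_r$, called perturbing operators, put
\[
C_{ij}=\omega(P_iP_j),\qquad B(\lambda')_{ij}=\omega(P_i[h',P_j]).
\]
For positive definite matrices, the relative operator entropy is
\[
\sS(X|Y)=X^{1/2}\log(X^{-1/2}YX^{-1/2})X^{1/2}.
\]
We use the following known inequality, written here after conjugation by $C^{1/2}$.

\begin{theorem}[Matrix EEB inequality, \cite{FFS,AFFS}]\label{thm:eeb}
The matrix $B(\lambda)$ is Hermitian, and $\sS(C|C^T)+B(\lambda)\succeq0$.
\end{theorem}

\subsection{Regularizing the constraint}

Fix $R\ge1$. For each qubit $o$, take as perturbing operators all Pauli strings supported in $\ball_R(o)$. Let $\tilde C_o$ and $\tilde B_o(\lambda')$ be the matrices above with $\tom$ in place of $\omega$. They only need data on $\ball_{R+1}(o)$. Set
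\[
\mu=2\beta(\md+1)\vol(R)\,4^{\vol(R)}\eps_0,\qquad \hat C_o=\tilde C_o+2\mu I.
\]
Write $\re B=(B+B^\dagger)/2$ and $\im B=(B-B^\dagger)/2i$. For $\lambda'\in[-\beta,\beta]^m$ and every $o$, we impose
\begin{align}
\sS(\hat C_o|\hat C_o^T)+\re\tilde B_o(\lambda')&\succeq-5\mu,\label{eq:sdp1}\\
|\tom([h',P])|&\le\mu\quad\text{for all Pauli strings $P$ on $\ball_R(o)$}.\label{eq:sdp2}
\end{align}
The feasibility theorem of \cite{AFFS} requires the noise to be small compared with the least eigenvalue of the correlation matrix. The regularization makes this hypothesis unnecessary.

\begin{theorem}[Feasibility]\label{thm:feasible}
For every $R$ and every $\eps_0\ge0$, the matrices $\hat C_o$ are positive definite and $\lambda'=\lambda$ satisfies \eqref{eq:sdp1} and \eqref{eq:sdp2}.
\end{theorem}

\subsection{Convergence of the hierarchy}

Call $h$ \emph{commuting} if it is a sum of mutually commuting selfadjoint operators, each supported within the support of some $E_\alpha$.

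\begin{theorem}[Convergence]\label{thm:converge}
Every $\lambda'\in[-\beta,\beta]^m$ satisfying \eqref{eq:sdp1} and \eqref{eq:sdp2} obeys
\[
\|\lambda'-\lambda\|_\infty\le M\big(e^{-R}+e^{O(\vol(R))}\eps_0\big)^{c/\beta}.
\]
If $h$ is commuting and $R$ exceeds a threshold $\poly(\beta)$, then also $\|\lambda'-\lambda\|_\infty\le K\eps_0$, where $K$ depends only on $k,\md,\beta,R$.
\end{theorem}

Level $\ell$ of the hierarchy in \cite{AFFS} uses a single family of perturbing operators. It consists of all Pauli strings supported on the union of a connected set of at most $\ell$ terms. For this family put $\bD=C^{-1/2}C^TC^{-1/2}$ and $\bH'=C^{-1/2}B(\lambda')C^{-1/2}$.

\begin{corollary}[The original hierarchy]\label{cor:original}
Let $\ell\ge(\md+1)\vol(R)$ and $\mu_1,\mu_2\ge0$. If $\lambda'\in\R^m$ satisfies $\log\bD+\re\bH'\succeq-\mu_1$ and $\|\im\bH'\|\le\mu_2$, then
\[
\min\{1,\|\lambda'-\lambda\|_\infty\}\le M(e^{-R}+\mu_1+\mu_2)^{c/\beta}.
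\]
\end{corollary}

With exact data and $\mu_1=\mu_2=0$, the right side is $M\ell^{-c/\beta}$ on any graph. On a $D$-dimensional lattice it is $M\exp(-c\,\ell^{1/D}/\beta)$, with $c$ also depending on the lattice.

\subsection{Algorithms}\label{sec:algorithms}

\begin{mdframed}
\begin{center}\textbf{Algorithm 1}\end{center}
Given $R$, $\eps_0$ and $\mathbf w\in\R^m$ with $\|\mathbf w\|_1=1$, return the minimum and the maximum of $\mathbf w\cdot\lambda'$ over $\lambda'\in[-\beta,\beta]^m$, subject to \eqref{eq:sdp1} and \eqref{eq:sdp2}.
\end{mdframed}

By Theorem~\ref{thm:feasible} the returned interval contains $\mathbf w\cdot\lambda$. Its width is at most twice the bound in Theorem~\ref{thm:converge}. Accuracy $\eps$ thus requires $R=O(\beta\log(M/\eps))$, and the blocks have size $4^{\vol(R)}$. This is polynomial in $1/\eps$ for chains, but not in higher dimension. The second algorithm avoids large balls.

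Let $\cQ_L(o)$ be the set of Pauli strings supported in a connected set of at most $L$ qubits that contains $o$. Let $\cA_L(o)$ be its span, and put $\cQ_L=\bigcup_o\cQ_L(o)$. There are at most $(eg)^j$ connected sets of size $j$ containing $o$, so $|\cQ_L(o)|=e^{O(L)}$. The algorithm uses a real polynomial $q_d$ of degree at most $d$, defined in \eqref{eq:qd}, which plays the role of $\xi\mapsto e^{-\xi/2}$. The parameters $R,L,d,\eta_0$ are fixed in Section~\ref{sec:final}.

\begin{mdframed}
\begin{center}\textbf{Algorithm 2}\end{center}
\textbf{Input:} $\tom$ on $\cQ_{L+k}$, the noise bound $\eps_0$, and a target accuracy $\eps$.
\begin{enumerate}
\item Find $\bar\lambda\in[-\beta,\beta]^m$ satisfying \eqref{eq:sdp1} and \eqref{eq:sdp2}. Set $\eta=\eta_0$.
\item While $\eta>\eps$, do the following.
\begin{enumerate}[(a)]
\item Find $\hat\lambda\in[-\beta,\beta]^m$ with $\|\hat\lambda-\bar\lambda\|_\infty\le\eta$ such that $\hat h=\sum_\alpha\hat\lambda_\alpha E_\alpha$ satisfies
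\[
|\tom([\hat h,P])|\le2\beta(\md+1)L\eps_0\quad\text{for all }P\in\cQ_L.
\]
Write $\hat H=[\hat h,\cdot\,]$.
\item For each $\alpha$, choose a single-qubit Pauli operator $a$ that anticommutes with $E_\alpha$. For each $j$ such that $E_j$ anticommutes with $a$, put $b_j=iE_ja$. Form
\[
A_{jj'}=\re\tom\big(b_j\,q_d(\hat H)b_{j'}\big),\qquad y_j=\im\tom\big(b_j\,q_d(\hat H)a\big),
\]
and set $\bar\lambda_\alpha=\hat\lambda_\alpha-(A^{-1}y)_\alpha$.
\item Halve $\eta$.
\end{enumerate}
\item Return the intervals $[\bar\lambda_\alpha-\eta,\bar\lambda_\alpha+\eta]$.
\end{enumerate}
\end{mdframed}

\begin{theorem}[Guarantees for Algorithm 2]\label{thm:refine}
There are $L_\beta=\poly(\beta)+\vol(\poly(\beta))$ and $K_\beta=e^{O(L_\beta)}$ with the following property. For $0<\eps<1$, the parameters can be chosen so that the returned intervals contain the $\lambda_\alpha$, in either of two regimes:
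\begin{enumerate}[i)]
\item $L=L_\beta+O(\beta^3\log(1/\eps))$ and $\eps_0\le\eps^{O(\beta^3)}/K_\beta$;
\item $L=L_\beta+O(\beta\log(1/\eps))$ and $\eps_0\le\eps^{O(\beta)}/(K_\beta m)$.
\end{enumerate}
With data from random single-qubit Pauli measurements, the number of copies and the number of arithmetic operations are as in Theorem~\ref{thm:informal}(ii).
\end{theorem}

The endpoints in Algorithm 1 are certified a posteriori, by semidefinite duality. The radius $\eta$ in Algorithm 2 is instead an a priori bound, which holds deterministically whenever the data meet the noise threshold.

\section{Feasibility proof}\label{sec:feasibility}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
Fix $o$ and drop it from the notation. For $\lambda'\in[-\beta,\beta]^m$, the absolute values of the Pauli coefficients of $[h',P_j]$ sum to at most $2\beta(\md+1)\vol(R)$. The norm of an $r\times r$ matrix is at most $r$ times its largest entry. Hence
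\begin{equation}\label{eq:noise}
\|\tilde C-C\|\le\mu,\qquad\|\tilde B(\lambda')-B(\lambda')\|\le\mu,\qquad|(\tom-\omega)([h',P_j])|\le\mu.
\end{equation}
Since $\omega([h,P_j])=0$, the vector $\lambda$ satisfies \eqref{eq:sdp2}. Also $\hat C\succeq C\succ0$.

For \eqref{eq:sdp1} we may assume $\mu>0$. The matrix $Y=\hat C-C$ and its transpose have spectrum in $[\mu,3\mu]$. So $Y^{-1/2}Y^TY^{-1/2}\succeq1/3$, and $\sS(Y|Y^T)\succeq-(\log3)Y\succeq-4\mu$. The map $\sS$ is jointly operator concave \cite{FK,ENG} and homogeneous of degree one, hence superadditive. Therefore
\[
\sS(\hat C|\hat C^T)\succeq\sS(C|C^T)+\sS(Y|Y^T)\succeq\sS(C|C^T)-4\mu.
\]
Theorem~\ref{thm:eeb} and \eqref{eq:noise} now give \eqref{eq:sdp1}.
\end{proof}

\section{Convergence proofs}

\subsection{Modular theory}

Operators form a Hilbert space under $\ip{x|y}=\omega(x^*y)$, with norm $\|x\|_\omega\le\|x\|$. If $u$ is selfadjoint, the corresponding capital letter denotes $U=[u,\cdot\,]$. We have $(Ux)^*=-U(x^*)$, and so
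\begin{equation}\label{eq:herm}
\ip{x|Uy}-\ip{Ux|y}=\omega([u,x^*y]).
\end{equation}
In particular $H$ is selfadjoint. The modular operator $\Delta=e^{-H}$ satisfies $\Delta x=\rho x\rho^{-1}$ and $\ip{x|\Delta|y}=\omega(yx^*)$. H\"older's inequality for Schatten norms gives
\begin{equation}\label{eq:holder}
\|\Delta^zx\|_\omega\le\|x\|\quad(0\le\re z\le\tfrac12),\qquad|\omega(y\,\Delta^zx)|\le\|y\|\|x\|\quad(0\le\re z\le1).
\end{equation}
The bilinear form $(x,y)_\rho=\omega(x\,\Delta^{1/2}y)=\Tr(\rho^{1/2}x\rho^{1/2}y)$ is real when $x$ and $y$ are selfadjoint.

\subsection{Locality estimates}

We write $|x|$, $\|x\|_2$ and $\PN x$ for the $\ell_\infty$, $\ell_2$ and $\ell_1$ norms of the Pauli coefficients of $x$. Then $\|x\|_2\le\|x\|\le\PN x$, and $\PN x\le2^j\|x\|_2$ if $x$ is supported on $j$ qubits.

For $1\le q\le3$, let $\cL_q$ be the real span of the nonidentity Pauli strings whose support has diameter at most $q$. Then $h\in\cL_1$. If $u\in\cL_q$ with $q\le2$, then $i[h,u]\in\cL_{q+1}$ and $|[h,u]|=O(\beta|u|)$.

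Let $u\in\cL_3$, and choose a single-qubit Pauli operator $a$ that anticommutes with a string of largest coefficient in $u$. If $a$ acts on the qubit $o$, then $iUa$ is selfadjoint, is supported in $\ball_3(o)$, and satisfies
\begin{equation}\label{eq:detect}
2|u|\le\|iUa\|_2\le\PN{iUa}=O(|u|).
\end{equation}
We say that $a$ \emph{detects} $u$.

\begin{lemma}\label{lem:nested}
There is a constant $c_0\ge1$ such that for $u_1,\dots,u_N\in\cL_3$ and $x\in\cA_\ell(o)$, we have $U_1\cdots U_Nx\in\cA_{\ell+O(N)}(o)$ and
\[
\PN{U_1\cdots U_Nx}\le(\ell+N)^N\prod_j(c_0|u_j|)\,\PN x\le e^\ell N!\prod_j(ec_0|u_j|)\,\PN x.
\]
\end{lemma}
\begin{proof}
Put $s=2g^3$. A Pauli string of weight $\ell'$ overlaps at most $4^s\ell'$ strings of diameter at most $3$. Commuting with one of them enlarges the connected set by at most $s$ qubits. Thus $c_0=2s4^s$ works. The last inequality uses $(\ell+N)^N\le N!\,e^{\ell+N}$.
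\end{proof}

From now on $\tau=1/(8ec_0\beta)$. Summing the exponential series gives
\begin{equation}\label{eq:analytic}
\PN{e^{zU}x}\le2e^\ell\PN x\qquad\text{for }u\in\cL_3,\ |u|\le\beta,\ |z|\le\tau,\ x\in\cA_\ell(o).
\end{equation}

The next lemma is a form of local faithfulness; compare \cite{AAKS,BLMT,CAN}.

\begin{lemma}\label{lem:faithful}
If $x$ is supported on a set $X$, then $\|x\|_\omega^2\ge e^{-O(\beta|X|)}\|x\|_2^2$. If $x$ is supported in $\ball_3(o)$ and $F(\nu)\ge e^{-1-3\nu^2}$ on $\R$, then $\ip{x|F(H)|x}\ge\|x\|_2^2/M$.
\end{lemma}
\begin{proof}
Write $h=h_0+h_1$, where $h_1$ collects the terms that meet $X$. Let $\Pi$ be a rank-one projector on $X$, tensored with the identity. Apply Jensen's inequality in an eigenbasis of $\Pi h\Pi$ on the range of $\Pi$. This gives
\[
\Tr(\Pi e^{-h})\ge e^{-\|h_1\|}2^{-|X|}\Tr e^{-h_0}\ge e^{-2\|h_1\|}2^{-|X|}\Tr e^{-h}.
\]
So the marginal of $\rho$ on $X$ is at least $e^{-2\|h_1\|}2^{-|X|}$, which is the first claim.

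For the second claim, the spectral measure of $H$ in the vector $x$ has mass at least $e^{-O(\beta)}\|x\|_2^2$. By \eqref{eq:analytic}, it integrates $\cosh(\tau\nu)$ to $O(\|x\|_2^2)$. By Markov's inequality, at least half of its mass lies in $|\nu|\le O(\beta/\tau)=O(\beta^2)$.
\end{proof}

To handle quasi-local operators, put
\[
\partial_j(x)=\max_{P\in\{X_j,Y_j,Z_j\}}\|[P,x]\|,\qquad\|x\|_o=\|x\|+\sum_j(eg)^{\dist(o,j)}\partial_j(x).
\]
By the Leibniz rule this norm is submultiplicative. It is invariant under adjoints, and it is $O(\|x\|)$ for $x$ supported within constant distance of $o$. Let $\Pi_R$ be the normalized partial trace over the complement of $\ball_R(o)$. Let $G_\theta(\nu)=e^{-\nu^2-\theta\nu}$ for $0\le\theta\le1$. Part (ii) below is a Lieb--Robinson bound \cite{LR}.

\begin{lemma}\label{lem:quasi}
Let $u\in\cL_3$ and $v\in\cL_1$. For every operator $x$:
\begin{enumerate}[i)]
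\item $\|Ux\|=O(|u|)\|x\|_o$, \ $\|x-\Pi_Rx\|\le e^{-R}\|x\|_o$, \ and $\|U(x-\Pi_Rx)\|=O(|u|)e^{-R}\|x\|_o$.
\item $\|e^{itU}x\|_o\le e^{O(|u||t|)}\|x\|_o$ for real $t$.
\item $\|G_\theta(H)x\|_o\le M\|x\|_o$, and
\begin{align*}
\|[V,G_\theta(H)]x\|&\le M\,|[h,v]|\,\|x\|_o,\\
\|[V,G_\theta(H)]x-G_\theta'(H)[V,H]x\|&\le M\,|[h,[h,v]]|\,\|x\|_o.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a Pauli string $Q$, the norm $\|[Q,x]\|$ is at most the sum of $\partial_j(x)$ over the support of $Q$. Hence $\|Ux\|=O(|u|)\sum_j\partial_j(x)$. The map $\Pi_R$ is a product of single-qubit Pauli twirls. So $x'=x-\Pi_Rx$ satisfies
\[
\|x'\|\le\sum_{j\notin\ball_R(o)}\partial_j(x)\le(eg)^{-R}\|x\|_o.
\]
Outside the ball $\partial_j(x')=\partial_j(x)$, and inside it $\partial_j(x')\le2\|x'\|$. Thus $\sum_j\partial_j(x')\le5e^{-R}\|x\|_o$.

(ii) Let $x(t)=e^{itU}x$, let $P$ be a Pauli operator on qubit $j$, and put $f(t)=[P,x(t)]$. Then $f'=i[u,f]+i[[P,u],x(t)]$. The first term generates a norm-preserving flow. So for $t\ge0$,
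\[
\partial_j(x(t))\le\partial_j(x)+O(|u|)\int_0^t\sum_{j'\in\ball_3(j)}\partial_{j'}(x(s))\,ds.
\]
Sum with the weights $(eg)^{\dist(o,j)}$ and apply Gr\"onwall's inequality. For $t<0$, replace $u$ by $-u$.

(iii) We have $G_\theta(\nu)=\int\hat G_\theta(t)e^{it\nu}dt$ with $|\hat G_\theta(t)|=O(e^{-t^2/4})$. So the first bound follows from (ii). The second follows from (i), (ii) and
\[
[V,e^{itH}]=i\int_0^te^{i(t-s)H}[V,H]e^{isH}\,ds.
\]
For the third, use the same formula to move $[V,H]$ past $e^{isH}$ in the integrand. The main term is $it\,e^{itH}[V,H]x$, and the remainder has norm at most $O(t^2)e^{O(\beta|t|)}|[h,[h,v]]|\,\|x\|_o$.
\end{proof}

Call $u$ \emph{$\kappa$-stationary} if $|\omega([u,x])|\le\kappa\|x\|_o$ for all $o$ and all $x$. By Lemma~\ref{lem:quasi}(i),
\begin{equation}\label{eq:localstat}
\begin{gathered}
\text{if }|\omega([u,x])|\le\kappa\|x\|\text{ for every $x$ supported in a ball of radius $R$,}\\
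\text{then $u$ is $(\kappa+O(|u|e^{-R}))$-stationary.}
\end{gathered}
\end{equation}

\subsection{Quasi-local witnesses for the EEB inequality}

We use a variational formula of Kosaki's type \cite{Kos}. Let $\Lambda\ge e$, let $a$ be an operator, and let $x=(x_s)_{1/\Lambda\le s\le\Lambda}$ be a continuous family of operators. Define
\[
\cW(a,x)=\int_{1/\Lambda}^\Lambda\big(a^*x_s+x_s^*a-x_sx_s^*-s\,x_s^*x_s\big)\,ds-(\log\Lambda)\,a^*a-\frac{a^*a+aa^*}\Lambda.
\]
Now let $\sD$ be a positive definite operator on any finite-dimensional Hilbert space, and let $a$ and $x_s$ be vectors in that space. Completing the square gives
\begin{multline}\label{eq:kosaki}
-\ip{a|\log\sD|a}=\bigg[\int_{1/\Lambda}^\Lambda\big(2\re\ip{a|x_s}-\ip{x_s|\sD+s|x_s}\big)ds-(\log\Lambda)\ip{a|a}-\frac{\ip{a|1+\sD|a}}\Lambda\bigg]\\
+\int_{1/\Lambda}^\Lambda\big\|(\sD+s)^{1/2}\big(x_s-(\sD+s)^{-1}a\big)\big\|^2ds+\ip{a|\psi(\sD)|a}.
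\end{multline}
Here $\psi(y)=\log(1+1/(\Lambda y))-\log(1+y/\Lambda)+(1+y)/\Lambda$, so that
\[
0\le\psi(y)\le\tau^{-1}(\Lambda y)^{-\tau}+(1+y)/\Lambda.
\]
For $\sD=\Delta$, the square bracket equals $\omega(\cW(a,x))$. Hence
\begin{equation}\label{eq:witness}
\omega(a^*[h,a])\ge\omega(\cW(a,x))\qquad\text{for all }a,x.
\end{equation}
This inequality is nearly saturated by a quasi-local family.

\begin{lemma}\label{lem:witness}
Let $a_0$ be supported in $\ball_3(o)$ with $\|a_0\|\le1$. Let $a=a_0$ or $a=G_\theta(H)a_0$. For $0<\eps\le1/e$ and $\Lambda=\eps^{-1/\tau}$, there is a family $x$ with
\[
\|x_s\|_o\le M\eps^{-O(\beta)},\qquad\omega(\cW(a,x))\ge\omega(a^*[h,a])-M\eps.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quasi}(iii), $\|a\|_o+\|Ha\|_o\le M$. By \eqref{eq:analytic} and the boundedness of $G_\theta$, we have $\ip{a|e^{\tau H}|a}=O(1)$. So the last term of \eqref{eq:kosaki} is at most $M\eps$.

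We have $(\Delta+s)^{-1}=s^{-1}\Phi(H+\log s)$, where
\[
\Phi(\xi)=\frac1{1+e^{-\xi}}=\frac12+\int_0^\infty\frac{\sin\xi t}{\sinh\pi t}\,dt.
\]
Put $J=\lceil\log(1/\eps)\rceil$ and $\chi(t)=\exp(-(t/2J)^{2J})$. Define $f$ by inserting the factor $\chi(t)$ in the last integral, and take $x_s=s^{-1}f(H+\log s)a$. Then
\[
\Phi(\xi)-f(\xi)=\frac1{2i}\int_{\R}\frac{1-\chi(t)}{\sinh\pi t}\,e^{i\xi t}\,dt.
\]
The integrand is analytic in the strip $-1/2\le\im t\le0$. For $t$ in this strip with $|t|\le J$, we have $|1-\chi(t)|\le2\cdot4^{-J}|t|$. If $|t|\ge J$, then $t$ makes an angle of at most $\pi/4J$ with the real axis, so $|\chi(t)|\le1$. We may therefore integrate along either boundary line, which gives
\[
|\Phi(\xi)-f(\xi)|=O(4^{-J})\min\{1,e^{\xi/2}\}.
\]
It follows that $(1+e^{-\xi})(\Phi(\xi)-f(\xi))^2=O(16^{-J})$. The second integral in \eqref{eq:kosaki} is then at most $O(16^{-J})\|a\|_\omega^2\int_{1/\Lambda}^\Lambda ds/s\le M\eps$.

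It remains to bound $\|x_s\|_o$. By Lemma~\ref{lem:quasi}(ii),
\[
\|\sin(t(H+\log s))a\|_o\le t\,e^{O(\beta t)}\big(\|Ha\|_o+\|a\|_o\log\Lambda\big).
\]
Moreover $t/\sinh\pi t\le1$ and $\chi(t)\le1$ for $t>0$, and $\chi(t)\le e^{-t^2/4}$ for $t\ge4J$. Hence $\|x_s\|_o\le M\Lambda(\log\Lambda)e^{O(\beta J)}\le M\eps^{-O(\beta)}$.
\end{proof}

Transporting a witness along the flow of a stationary Hamiltonian gives the weak form of the commutation principle.

\begin{prop}\label{prop:weak}
If $u\in\cL_2$ is $\kappa$-stationary and $|u|\le1$, then $|[h,u]|\le M\kappa^{c/\beta}$.
\end{prop}
\begin{proof}
Let $a$ be supported in $\ball_3(o)$ with $\|a\|\le1$. Put $\eps=\kappa^{c/\beta}$, with $c$ so small that $\kappa\,\eps^{-O(\beta)}\le\eps$ in the estimates below. We may assume $0<\eps\le1/e$, since $|[h,u]|=O(\beta)$ always holds. Take $x$ from Lemma~\ref{lem:witness}. Then $\cW=\cW(a,x)$ satisfies $\|\cW\|_o\le M\eps^{-O(\beta)}$.

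Consider the real function $\phi(t)=\ip{e^{itU}a|H|e^{itU}a}$ on $[-1,1]$. Since $e^{itU}$ is a $*$-automorphism, \eqref{eq:witness} gives $\phi(t)\ge\omega(e^{itU}\cW)$. By stationarity and Lemma~\ref{lem:quasi}(ii),
\[
\phi(t)\ge\omega(\cW)-O(\kappa)\|\cW\|_o\ge\phi(0)-M\eps.
\]
Lemma~\ref{lem:quasi}(i) and (ii) also give $|\phi''|=O(\beta)$. Taking $t=\pm\sqrt\eps$ yields $|\phi'(0)|\le M\sqrt\eps$.

With $w=i[h,u]$, the Leibniz rule gives
\[
\phi'(0)=\ip{a|Wa}+i\,\omega([u,a^*Ha]).
\]
The last term is $O(\beta\kappa)$. By polarization, $|\ip{b|Wa}|\le M\sqrt\eps\,\|a\|\|b\|$ for all $a,b$ supported in $\ball_3(o)$. Let $a$ detect $w$ and take $b=Wa$. Then \eqref{eq:detect} and Lemma~\ref{lem:faithful} give $|w|\le M\sqrt\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converge}}

Let $v=h'-h$. The constraints will show that no local operation can appreciably lower the expectation of $v$. The next lemma says that this forces $v$ to be small. Call $y$ a \emph{test operator} if $y=G_\theta(H)a$, where $\theta\in\{0,1/2\}$, $a$ is supported in a ball of radius one, and $\|a\|\le1$.

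\begin{lemma}\label{lem:rigidity}
Let $v\in\cL_1$ be $\kappa$-stationary with $|v|\le1$, and let $\kappa'\ge0$. If $\re\ip{y|Vy}\ge-\kappa'$ for all test operators $y$, then $|v|\le M(\kappa^{c/\beta}+\kappa')$.
\end{lemma}
\begin{proof}
We may assume $\kappa\le1$. Put $\gamma=\kappa^{c/\beta}+\kappa'$, so that $|[h,v]|\le M\gamma$ by Proposition~\ref{prop:weak}. For $a$ supported in $\ball_1(o)$ with $\|a\|\le1$, put
\[
Z=\ip{a|G_{1/2}(H)^2|Va},\qquad y_+=G_{1/2}(H)a,\qquad y=G_0(H)a.
\]
Both $y_+$ and $y^*=G_0(H)a^*$ are test operators. By Lemma~\ref{lem:quasi}(iii) and the identity $\Delta G_0(H)^2=G_{1/2}(H)^2$,
\[
\ip{y_+|Vy_+}=Z+O(M\gamma),\qquad\overline{\ip{y^*|Vy^*}}=-\omega\big((Vy)\,y^*\big)=-Z+O(M\gamma).
\]
Both left sides have real part at least $-\kappa'$, so $|\re Z|\le M\gamma$. By \eqref{eq:herm} and stationarity, $|\im\ip{y_+|Vy_+}|\le M\kappa$. Hence $|Z|\le M\gamma$.

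Polarization gives $|\ip{b|G_{1/2}(H)^2|Va}|\le M\gamma\|a\|\|b\|$ for all $a,b$ supported in $\ball_1(o)$. Let $a$ detect $v$, take $b=Va$, and apply Lemma~\ref{lem:faithful}.
\end{proof}

\begin{prop}\label{prop:abstract}
Let $h'=h+v$ with $v\in\cL_1$. Suppose that for all $o$, all $\Lambda\ge e$, and all $a$ and $x_s$ supported in $\ball_R(o)$,
\begin{align}
|\omega([h',a])|&\le\kappa\|a\|,\label{eq:W1}\\
\re\omega(a^*[h',a])&\ge\omega(\cW(a,x))-\kappa\Lambda^2\max\{\|a\|,\textstyle\sup_s\|x_s\|\}^2.\label{eq:W2}
\end{align}
Then $\min\{1,|v|\}\le M(e^{-R}+\kappa)^{c/\beta}$.
\end{prop}
\begin{proof}
The hypotheses are convex in $h'$, and they hold for $h'=h$ by \eqref{eq:witness}. So we may rescale $v$ and assume $|v|\le1$. Put $\bar\kappa=e^{-R}+\kappa$. By \eqref{eq:W1} and \eqref{eq:localstat}, $v$ is $O(\bar\kappa)$-stationary.

Let $y$ be a test operator, and take its family $x$ from Lemma~\ref{lem:witness}. Apply \eqref{eq:W2} to $\Pi_Ry$ and $\Pi_Rx_s$. By Lemma~\ref{lem:quasi}(i), removing $\Pi_R$ changes each side by at most $M\eps^{-O(\beta)}e^{-R}$. Therefore
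\[
\re\ip{y|Vy}\ge-M\big(\eps+\bar\kappa\,\eps^{-O(\beta)}\big).
\]
Take $\eps=\bar\kappa^{c/\beta}$ and apply Lemma~\ref{lem:rigidity}. If this $\eps$ exceeds $1/e$, the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converge}]
Identify operators on $\ball_R(o)$ with their vectors of Pauli coefficients. Then $\omega(x^*y)=x^\dagger C_oy$ and $\omega(yx^*)=x^\dagger C_o^Ty$. By \eqref{eq:sdp2} and \eqref{eq:noise}, condition \eqref{eq:W1} holds with $\kappa=2^{\vol(R)+1}\mu$. By \eqref{eq:sdp1} and \eqref{eq:noise},
\begin{equation}\label{eq:fromsdp}
\re\omega(a^*[h',a])\ge-a^\dagger\sS(\hat C_o|\hat C_o^T)a-6\mu\|a\|^2.
\end{equation}
Apply \eqref{eq:kosaki} with the inner product $x^\dagger\hat C_oy$ and with $\sD=\hat C_o^{-1}\hat C_o^T$. Its left side is $-a^\dagger\sS(\hat C_o|\hat C_o^T)a$. Since $\|\hat C_o-C_o\|\le3\mu$, its square bracket differs from $\omega(\cW(a,x))$ by $O(\mu\Lambda^2)\max\{\|a\|,\sup_s\|x_s\|\}^2$. So \eqref{eq:W2} holds with $\kappa=O(\mu)$. The first claim follows from Proposition~\ref{prop:abstract} and $|v|\le2\beta$.

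Now let $h$ be commuting and $R\ge2$. We may assume $\mu\le1$ and $v\ne0$. For $a$ supported in $\ball_1(o)$, the operator $e^{itH}a$ is supported in $\ball_2(o)$ for all $t$. Each test operator $y$ therefore lies in a $\Delta$-invariant space of operators on $\ball_2(o)$. It follows that $y^\dagger\sS(C_o|C_o^T)y=-\ip{y|Hy}$.

By Lemma~\ref{lem:faithful}, $C_o$ and $\hat C_o$ lie in a compact convex set of positive definite matrices that depends only on $k,\md,\beta,R$. The map $\sS$ is Lipschitz there. So \eqref{eq:fromsdp} gives $\re\ip{y|Vy}\ge-K'\mu$, with $K'$ depending only on the same parameters. Apply \eqref{eq:localstat} and Lemma~\ref{lem:rigidity} to $v/|v|$:
\[
1\le M\big(e^{-R}+2^{\vol(R)+1}\mu/|v|\big)^{c/\beta}+MK'\mu/|v|.
\]
For $R\ge\poly(\beta)$ we have $M(2e^{-R})^{c/\beta}\le1/2$. Then either $|v|\le e^R2^{\vol(R)+1}\mu$ or $|v|\le2MK'\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
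The terms meeting a ball of radius $R$ form a connected set of size at most $\ell$. So the span of the perturbing operators contains every operator on such a ball. The matrices $\bD$ and $\bH'$ represent the compressions of $\Delta$ and $H'$ to this span. Equation \eqref{eq:herm} with $x=1$ gives \eqref{eq:W1} with $\kappa=2\mu_2$. Equation \eqref{eq:kosaki} with $\sD=\bD$ gives \eqref{eq:W2} with $\kappa=\mu_1$. Now apply Proposition~\ref{prop:abstract}.
\end{proof}

\section{Refinement proofs}

\subsection{Polynomial approximation of the modular flow}

We expand $\Delta^z$ in a conformal coordinate on a strip. A similar continuation is used for real-time evolution in \cite{WA}. For $\sigma\in\{1/2,1\}$, put $\vartheta=\pi/(2\sigma+4\tau)$. The function
\[
\zeta_\sigma(z)=\frac{\sin\vartheta z}{\sin\vartheta(z+2\tau)}
\]
maps the strip $-\tau<\re z<\sigma+\tau$ conformally onto the unit disc, and $\zeta_\sigma(0)=0$. For real $s\in[0,\sigma]$ we have $1-\zeta_\sigma(s)\ge2\sin(\vartheta\tau)\cos\vartheta(s+\tau)$. Hence
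\begin{equation}\label{eq:rates}
0\le\zeta_{1/2}(s)\le1-c/\beta^2\quad(0\le s\le\tfrac12),\qquad\zeta_*:=\zeta_1(\tfrac12)\le1-c/\beta.
\end{equation}
Direct differentiation also gives $|\zeta_{1/2}'(s)|=O(\beta)$ on $[0,1/2]$.

Let $\varphi_\sigma$ be the inverse of $\zeta_\sigma$. Koebe's one-quarter theorem gives $|\varphi_\sigma'(0)|\le4\tau$. The growth theorem for univalent functions \cite{Dur} then gives
\begin{equation}\label{eq:koebe}
|\varphi_\sigma(\zeta)|\le\frac{4\tau|\zeta|}{(1-|\zeta|)^2},\qquad\text{so that }|\varphi_\sigma(\zeta)|\le\tau\text{ for }|\zeta|\le\tfrac16.
\end{equation}
Define real polynomials $p_{\sigma,j}$ of degree at most $j$, and the polynomial $q_d$, by
\begin{equation}\label{eq:qd}
e^{-\varphi_\sigma(\zeta)\xi}=\sum_{j\ge0}p_{\sigma,j}(\xi)\zeta^j,\qquad q_d=\sum_{j\le d}\zeta_*^j\,p_{1,j}.
\end{equation}

Let $x\in\cA_{O(1)}(o)$ with $\PN x=O(1)$, and let $u\in\cL_1$ with $|u|\le\beta$. By \eqref{eq:analytic} and Cauchy's estimate on $|\zeta|=1/6$,
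\begin{equation}\label{eq:pauli-poly}
p_{\sigma,j}(U)x\in\cA_{O(j+1)}(o),\qquad\PN{p_{\sigma,j}(U)x}=O(6^j).
\end{equation}
By \eqref{eq:holder} and \eqref{eq:analytic}, $\|\Delta^zx\|_\omega=O(1)$ on the whole strip with $\sigma=1/2$. Cauchy's estimate on the unit disc therefore gives
\begin{equation}\label{eq:gns-poly}
\|p_{1/2,j}(H)x\|_\omega=O(1).
\end{equation}

\subsection{Stationarity forces commutation}

The obstacle to using \eqref{eq:gns-poly} is that $\|x\|_\omega$ does not in general control $\|Ux\|_\omega$. For stationary $u$ it does, by a quantitative version of the Krein--Lax argument for symmetrizable operators \cite{Lax}.

\begin{lemma}\label{lem:lax}
Let $u\in\cL_3$, $x\in\cA_\ell(o)$ and $N\ge1$, and put $\Theta=c_0|u|(\ell+N)$. Suppose $|\omega([u,P])|\le\kappa$ for all $P\in\cQ_{L'}(o)$, where $L'$ is a sufficiently large constant multiple of $\ell+N$. Then
\[
\|Ux\|_\omega\le4\Theta\|x\|_\omega+\big(2^{1-N}\Theta+\sqrt{2N\kappa\Theta}\big)\PN x.
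\]
\end{lemma}
\begin{proof}
Assume $u\ne0$ and $x\ne0$. For $0\le j\le N$, put $t_j=\|U^jx\|_\omega/(\Theta^j\PN x)$. By Lemma~\ref{lem:nested}, $\PN{U^jx}\le\Theta^j\PN x$, so $t_j\le1$. By \eqref{eq:herm} and the Cauchy--Schwarz inequality,
\[
t_j^2\le t_{j-1}t_{j+1}+\kappa/\Theta\qquad(1\le j<N).
\]
If $t_1\le4t_0$ or $t_1^2\le2N\kappa/\Theta$, we are done. Otherwise $t_{j+1}/t_j\ge(1-\frac1{2N})\,t_j/t_{j-1}$ as long as $t_j\ge t_1$. By induction all these ratios are at least $4(1-\frac1{2N})^N\ge2$. Then $1\ge t_N\ge2^{N-1}t_1$.
\end{proof}

\begin{prop}\label{prop:strong}
There is $L_\beta=\vol(\poly(\beta))+O(1)$ with the following property. Let $L\ge L_\beta$, and let $v\in\cL_1$ with $|v|\le1$. Suppose $|\omega([v,P])|\le\kappa\le1$ for all $P\in\cQ_L$. Then
\begin{enumerate}[i)]
\item $|[h,v]|\le M\big(e^{-cL/\beta^2}+e^{O(L)}\sqrt\kappa\big)$;
\item $|[h,v]|\le Mm\kappa$.
\end{enumerate}
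\end{prop}
\begin{proof}
Put $u_0=v$, $u_1=i[h,u_0]$ and $u_2=i[h,u_1]$. For $j=0,1$,
\begin{equation}\label{eq:inherit}
[U_j,H]=iU_{j+1},\qquad\omega([u_{j+1},x])=-i\,\omega([u_j,Hx]).
\end{equation}
Assume $u_1\neq0$. Let $a$ detect $u_1$ and put $b=iU_1a/|u_1|$. Then $b$ is selfadjoint, $\|b\|_2\ge2$ and $\PN b=O(1)$. In both parts we first bound $|u_1|$ in terms of $|u_2|$, and then absorb $|u_2|$ using Proposition~\ref{prop:weak}.

\emph{Part (i).} By \eqref{eq:inherit} and Lemma~\ref{lem:nested}, for $j=0,1,2$,
\begin{equation}\label{eq:inherit2}
|\omega([u_j,P])|\le\kappa':=O(\beta^2L^2)\kappa\qquad\text{for }P\in\cQ_{L-O(1)}.
\end{equation}
Let $d=\lfloor cL\rfloor$, with $c$ so small that \eqref{eq:inherit2} covers all the products below. Let $\cE$ denote any quantity whose modulus is bounded by an expression of the form on the right of (i). For $0\le s\le1/2$, define
\[
a(s)=\sum_{l\le d}\zeta_{1/2}(s)^l\,p_{1/2,l}(H)a,
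\]
and define $b(s)$ in the same way. Apply \eqref{eq:gns-poly} to $a$ and to $Ha/\beta$, and use \eqref{eq:rates} to bound the tails of the series and of its derivative. Since $\partial_s\Delta^sa=-\Delta^sHa$, this gives
\begin{equation}\label{eq:ode}
\|a(s)-\Delta^sa\|_\omega+\|a'(s)+Ha(s)\|_\omega\le Me^{-cL/\beta^2}.
\end{equation}
In particular $\|a(s)\|_\omega\le M$. By \eqref{eq:pauli-poly}, the operators $a(s)$, $a'(s)$ and $Ha(s)$ lie in $\cA_{O(d+1)}(o)$ and have Pauli $\ell_1$ norm at most $Me^{O(L)}$.

Apply Lemma~\ref{lem:lax} to $p_{1/2,l}(H)a$ with $N=3(l+1)$, so that $2^{-N}6^l\le1$. We get $\|U_jp_{1/2,l}(H)a\|_\omega\le O(l+1)|u_j|+Me^{O(L)}\sqrt\kappa$. Summing over $l$,
\begin{equation}\label{eq:relative}
\|U_ja(s)\|_\omega\le M|u_j|+\cE.
\end{equation}
All of these estimates also hold for $b(s)$.

Now set $T_j(s)=\ip{b(s)|U_j\,a(1/2-s)}$. Differentiate, and use \eqref{eq:ode} to replace the derivatives by $-H$. The error from $b'$ is $\cE$ by \eqref{eq:relative}. For the error from $a'$, first move $U_j$ onto $b(s)$ by \eqref{eq:herm} and \eqref{eq:inherit2}, and then use \eqref{eq:relative}. With \eqref{eq:inherit} we obtain
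\[
T_0'=iT_1+\cE,\qquad T_1'=iT_2+\cE,\qquad|T_2|\le M|u_2|+\cE.
\]
At the endpoints, \eqref{eq:ode} and \eqref{eq:herm} give
\[
T_j(1/2)=(b,U_ja)_\rho+\cE,\qquad T_0(0)=-(Vb,a)_\rho+\cE.
\]
The operators $Va$ and $Vb$ are anti-selfadjoint, so $(b,Va)_\rho$ and $(Vb,a)_\rho$ are purely imaginary. Consequently
\[
\cE=\re\big(T_0(1/2)-T_0(0)\big)=\tfrac12(b,iU_1a)_\rho+O(M|u_2|)+\cE.
\]
By Lemma~\ref{lem:faithful}, $(b,iU_1a)_\rho=|u_1|\ip{b|\Delta^{1/2}|b}\ge|u_1|/M$. Thus, for some $M_1\le e^{\poly(\beta)}$,
\begin{equation}\label{eq:absorb}
|u_1|\le M_1|u_2|+\cE.
\end{equation}

By Proposition~\ref{prop:weak}, there is $\kappa_0=1/M$ such that $|u_2|\le|u_1|/(2M_1)$ whenever $u_1/|u_1|$ is $\kappa_0$-stationary. If $L\ge\vol(R_1)+O(1)$, then \eqref{eq:localstat} and \eqref{eq:inherit2} show that $u_1/|u_1|$ is $(2^L\kappa'/|u_1|+O(e^{-R_1}))$-stationary. Choose $R_1=\poly(\beta)$ so that the second summand is at most $\kappa_0/2$. If $|u_1|\le2^{L+1}\kappa'/\kappa_0$, then (i) holds. Otherwise $|u_2|\le|u_1|/(2M_1)$, and (i) follows from \eqref{eq:absorb}.

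\emph{Part (ii).} We start from a global estimate like those in \cite{BLMT,AFFS}. In an eigenbasis of $\rho$, the inequality $(\sqrt p-\sqrt q)^2\le\frac14(p-q)(\log p-\log q)$ gives
\[
\|[\rho^{1/2},v]\|_{\rm HS}^2\le\tfrac14\,\omega([v,[h,v]])\le\tfrac14\kappa\PN{u_1}=O(m\kappa|u_1|),
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. The trace norm of $[\rho,v]$ is at most $2\|[\rho^{1/2},v]\|_{\rm HS}$. So for every operator $x$,
\[
|\omega([v,x])|\le\kappa_1\|x\|,\qquad\kappa_1=O\big(\sqrt{m\kappa|u_1|}\big).
\]
Let $y=G_0(H)a$, so that $\Delta y=G_1(H)a$. The Leibniz rule and \eqref{eq:herm} give
\[
\ip{b|\Delta Vy}-\ip{b|V\Delta y}=\omega([v,yb])-\omega([v,b\,\Delta y]).
\]
The right side has modulus at most $M\kappa_1$. On the left, move $V$ past $G_0(H)$ and $G_1(H)$ with the last estimate of Lemma~\ref{lem:quasi}(iii). The remainders contribute at most $M|u_2|$, because $|\ip{b|\Delta x}|\le\|b\|\|x\|$ for every $x$. Since $e^{-\nu}G_0=G_1$ and $e^{-\nu}G_0'-G_1'=G_1$, the main term is
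\[
\ip{b|G_1(H)[V,H]a}=|u_1|\ip{b|G_1(H)|b}\ge|u_1|/M.
\]
Hence $|u_1|\le M(|u_2|+\kappa_1)$.

By \eqref{eq:inherit} and Lemma~\ref{lem:quasi}(i), $u_1$ is $O(\beta\kappa_1)$-stationary. As in part (i), either $|u_1|\le M\kappa_1$, or Proposition~\ref{prop:weak} lets us absorb $|u_2|$, with the same conclusion. Thus $|u_1|\le M\sqrt{m\kappa|u_1|}$, which is (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}\label{sec:final}

\begin{lemma}[One update]\label{lem:update}
There is $M_0\le e^{\poly(\beta)}$ with the following property. Let $\hat\lambda\in[-\beta,\beta]^m$, let $v=\hat h-h$, and let $L$ be at least a sufficiently large constant multiple of $d+1$. Put
\[
e_*=|v|^2+e^{-cd/\beta}+6^d\big(|[h,v]|+\eps_0\big).
\]
If $e_*\le1/M_0$, then step 2(b) is well defined and produces $\bar\lambda$ with $\|\bar\lambda-\lambda\|_\infty\le M_0e_*$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be Pauli strings supported in $\ball_1(o)$, and write $\varphi=\varphi_1(\zeta)$. Consider
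\[
\Gamma(\zeta)=\omega\big(b\,e^{-\varphi H}e^{-\varphi V}a\big).
\]
On the disc $|\zeta|\le\sqrt{\zeta_*}$, we have $|\varphi|=O(\beta)$ by \eqref{eq:rates} and \eqref{eq:koebe}. So $ec_0|\varphi||v|\le1/4$ there if $M_0$ is large enough. Write $\varphi=z_0+z_1$ with $0\le\re z_0\le1$ and $|z_1|\le\tau$. By Lemma~\ref{lem:nested},
\[
\PN{e^{-z_1H}e^{-\varphi V}a}\le O(1)\sum_{N,N'\ge0}\binom{N+N'}{N}8^{-N}4^{-N'}=O(1).
\]
By \eqref{eq:holder}, $|\Gamma|=O(1)$ on this disc. Its Taylor polynomial of degree $d$, evaluated at $\zeta_*$, is therefore within $O(\beta)e^{-cd/\beta}$ of
\[
\Gamma(\zeta_*)=(b,e^{-V/2}a)_\rho=(b,a)_\rho+\tfrac i2(b,iVa)_\rho+O(|v|^2).
\]

Next we compare $e^{-zH}e^{-zV}a$ with $e^{-z\hat H}a$ for $|z|\le\tau$. The coefficient of $(-z)^N/N!$ in their difference is a sum over $2^N$ words in $H$ and $V$. Each summand is the difference between a word and its rearrangement with all letters $H$ on the left. This difference is a sum of at most $N^2$ words, each with one letter $[H,V]$ and $N-2$ other letters. Lemma~\ref{lem:nested} gives
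\[
\PN{e^{-z\hat H}a-e^{-zH}e^{-zV}a}\le O(|[h,v]|)\sum_{N\ge2}N4^{-N}=O(|[h,v]|).
\]
By Cauchy's estimate on $|\zeta|=1/6$, the $j$th Taylor coefficient of $\Gamma$ is within $O(6^j|[h,v]|)$ of $\omega(b\,p_{1,j}(\hat H)a)$. Finally, by \eqref{eq:pauli-poly}, replacing $\omega$ by $\tom$ in $\omega(b\,q_d(\hat H)a)$ costs $O(6^d\eps_0)$. Altogether,
\begin{equation}\label{eq:measured}
\tom\big(b\,q_d(\hat H)a\big)=(b,a)_\rho+\tfrac i2(b,iVa)_\rho+O(\beta e_*).
\end{equation}
Both values of $(\cdot,\cdot)_\rho$ here are real.

In step 2(b), the $b_j$ are distinct Pauli strings up to sign, and there are at most $\md+1$ of them. Also $iVa=2\sum_jv_jb_j$, where $v_j=\hat\lambda_j-\lambda_j$. Let $A^0_{jj'}=(b_j,b_{j'})_\rho$. By \eqref{eq:measured},
\[
A_{jj'}=A^0_{jj'}+O(\beta e_*),\qquad y_j=\sum_{j'}A^0_{jj'}v_{j'}+O(\beta e_*).
\]
Lemma~\ref{lem:faithful} gives $A^0\succeq1/M$. So $A$ is invertible and $(A^{-1}y)_\alpha=v_\alpha+O(Me_*)$.
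\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
\emph{Parameters.} Take $\eta_0=1/(16M_0)$. We may assume $\eps\le\eta_0$, at the cost of a factor $e^{\poly(\beta)}$ in $K_\beta$. By Theorem~\ref{thm:converge}, there is $R=\poly(\beta)$ such that step 1 gives $\|\bar\lambda-\lambda\|_\infty\le\eta_0$ whenever $\eps_0\le e^{-O(\vol(R))}/M$. Enlarge $L_\beta$ so that $L_\beta\ge\vol(R+1)$. Choose $d=O(\beta\log(M_0/\eps))$ with $e^{-cd/\beta}\le\eps/(8M_0)$.

\emph{Correctness.} Suppose $\|\bar\lambda-\lambda\|_\infty\le\eta$ at the start of a round, where $\eps<\eta\le\eta_0$. The true vector $\lambda$ is feasible in step 2(a). For any feasible $\hat\lambda$, the difference $v=\hat h-h$ satisfies $|v|\le2\eta$, and $|\omega([v,P])|=O(\beta L\eps_0)$ for all $P\in\cQ_L$. We want
\begin{equation}\label{eq:need}
6^d\big(|[h,v]|+\eps_0\big)\le\eps/(8M_0).
\end{equation}
By Proposition~\ref{prop:strong}(i), this holds with $L=L_\beta+O(\beta^2(d+\log(M/\eps)))$ and $\eps_0\le e^{-O(L)}$. By Proposition~\ref{prop:strong}(ii), it also holds with $L=L_\beta+O(d+\log(M/\eps))$ and $\eps_0\le e^{-O(L)}/m$. After adding $\poly(\beta)$ to $L_\beta$, these are the two regimes of the theorem.

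Given \eqref{eq:need}, Lemma~\ref{lem:update} bounds the new error by $4M_0\eta^2+\eps/4\le\eta/2$. By induction, the returned intervals contain the true coefficients.

\emph{Samples.} Set $\eps_0$ equal to the threshold of the chosen regime. There are $me^{O(L)}$ strings in $\cQ_{L+k}$, each of weight at most $L+k$. Random single-qubit Pauli measurements estimate all of them within $\eps_0$, with probability $1-\delta$, from
\[
O\big(3^{L+k}\eps_0^{-2}\log(|\cQ_{L+k}|/\delta)\big)=e^{O(L)}\eps_0^{-2}\log(m/\delta)
\]
copies \cite{HKP}. Taking the better of the two regimes gives $N_{\rm s}$.

\emph{Time.} Forming the estimates costs $me^{O(L)}$ operations per copy. There are $O(\log(1/\eps))$ rounds, and step 2(b) costs $me^{O(L)}$ in each.

Steps 1 and 2(a) each ask for a point of a box that satisfies a block-diagonal linear matrix inequality. There are $me^{O(L)}$ blocks. Each has size and norm $e^{O(L)}$ and involves $e^{O(L)}$ variables. An additive violation of $\eps_0$ is acceptable, since it only changes the constants in \eqref{eq:W1}, \eqref{eq:W2} and the stationarity bound above. For a feasible inequality of dimension $r'$ and norm at most $w'$, the matrix multiplicative weights method \cite{AK} reaches violation $\eps_0$ in $O((w'/\eps_0)^2\log r')$ iterations. Each iteration exponentiates the blocks and optimizes a linear function over the box, at cost $me^{O(L)}$.

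The total is $me^{O(L)}\eps_0^{-2}\log(m/\delta)$ operations. This is at most $mN_{\rm s}$ after enlarging the constants in $N_{\rm s}$.
\end{proof}

\end{document}
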